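\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\D}{\mathsf{D}}
\newcommand{\oeta}{\overline{\eta}_n}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Gaussian and bootstrap approximations for\\ high-dimensional robust means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Winsorized means satisfy Gaussian approximations over hyperrectangles in exponentially high dimension $d$ as soon as the coordinates have $m>2$ moments. We determine the order of the error. If a suitable fraction $\eps_n$ of the $n$ observations is winsorized in each tail, the error is at most a constant times $g\sqrt n\,\eps_n^{1-1/m}$, where $g\le\sqrt{2\log(2d)}$ is the expected maximum norm of the standardized Gaussian vector. The correlations are unrestricted, and adversarial contamination is allowed. For $d\ge n$, no estimator has a worst-case error of smaller order. In particular, without contamination, $\log d=o(n^{(m-2)/(3m-2)})$ suffices for every $m>2$. This condition was known to be necessary, but was known to be sufficient only for $m\le4$. The same bound holds for normalized and trimmed means, and for the coverage error of multiplier bootstrap confidence sets.
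\end{abstract}

\section{Introduction}

Consider $n$ independent copies $X_1,\dots,X_n$ of a random vector in $\R^d$ with mean $\mu$ and covariance matrix $\Sigma$, and let $Z\sim\mathsf N_d(0,\Sigma)$. Simultaneous inference on the coordinates of $\mu$ usually rests on finding a statistic $S=\sqrt n(\hat\mu-\mu)$ for which
\[
\rho(S,Z):=\sup_{H\in\mc H}\big|\P(S\in H)-\P(Z\in H)\big|
\]
is small. Here $\mc H$ consists of all products of $d$ closed, possibly unbounded, intervals. For the sample mean of light-tailed data, the high-dimensional theory goes back to \citet{CCK13,CCK17}. With unrestricted correlations, \citet{CCKK22} obtained a bound of order $(\log^5(dn)/n)^{1/4}$. The power of $n$ was recently raised to $1/3$ by \citet{GZ26}, and to $1/2$ by \citet{LM26} and \citet{CCKK26}. For centered unit-variance coordinates bounded by $B$, Corollary 1 of the last paper gives
\begin{equation}\label{eq:cckk}
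\rho(S,Z)\le C\,\frac{g_\Sigma B\log(ed)}{\sqrt n}\sqrt{\log(en)},
\qquad\text{where}\quad g_\Sigma:=\E\max_{j\le d}\frac{|Z_j|}{\Sigma_{j,j}^{1/2}}.
\end{equation}
The Gaussian width $g_\Sigma$ lies between $\sqrt{2/\pi}$ and $\sqrt{2\log(2d)}$. Whether the last logarithm in \eqref{eq:cckk} can be dropped is left open there.

When the coordinates have only $m>2$ moments, the approximation for the sample mean can fail already in polynomial dimension; see \citet{ZW17} and \citet{KP24}. Robust statistics escape this restriction, as shown by \citet{LW17}, \citet{R24} and \citet{LL24}. Our starting point is Theorem 2.1 of \citet{KP25}. It concerns a winsorized mean $S_{n,W}$ whose construction does not involve $m$. If an adversary may alter a fraction $\oeta$ of the sample, and a fraction $\eps_n\asymp\oeta+\log(dn)/n$ is winsorized, then that theorem bounds $\rho(S_{n,W},Z)$ by a constant times
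\begin{equation}\label{eq:KP}
\Big(\frac{\log^{5-2/m}(dn)}{n^{1-2/m}}\Big)^{1/4}+\sqrt{n\log d}\;\eps_n^{1-1/m}+\log(d)\,\eps_n^{1/2-1/m}.
\end{equation}
For $\oeta=0$ this vanishes if $\log d=o(n^{(m-2)/(5m-2)})$. The current version of \citet{R24} reaches the same exponent for the maximum of trimmed means.

The strongest subsequent results that we know of are due to \citet{K26}; we rely on their description in \citet[Section 1.1]{SZ26}. Kock shows that
\begin{equation}\label{eq:threshold}
\log d=o\big(n^{\frac{m-2}{3m-2}}\big)
\end{equation}
is necessary for any statistic to satisfy the Gaussian approximation uniformly over the moment class. He also shows that \eqref{eq:threshold} is sufficient for winsorized means if $2<m\le4$. For $m>4$, his sufficient condition is stronger than \eqref{eq:threshold} by the factor $(\log n)^{m/(3m-2)}$.

In this paper we prove that, for every $m>2$,
\begin{equation}\label{eq:intro}
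\rho(S_{n,W},Z)\le C\,g_\Sigma\sqrt n\;\eps_n^{1-1/m}.
\end{equation}
Thus only the middle term of \eqref{eq:KP} is needed, and $\sqrt{\log d}$ in it can be lowered to $g_\Sigma$. This closes the gap for $m>4$: condition \eqref{eq:threshold} is necessary and sufficient for all $m>2$. We further show that, for $d\ge n$, \eqref{eq:intro} is the minimax order of the error among all estimators, jointly in the sample size, the dimension, the contamination level and the Gaussian width. Finally, the same bound holds for the coverage error of bootstrap confidence sets, so that the whole range \eqref{eq:threshold} is available when $\Sigma$ is unknown.

Truncating the data and applying \eqref{eq:cckk} would give \eqref{eq:intro} with an additional factor $\sqrt{\log n}$, which corresponds exactly to the gap just mentioned. We therefore prove a new central limit theorem for truncated vectors, Lemma \ref{lem:clt}, which has no such factor. Its proof shares geometric ideas with the papers cited above, as detailed in Section \ref{sec:gauss}, but invokes none of their theorems.

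Section \ref{sec:wins} contains the Gaussian approximation and the lower bound. Section \ref{sec:boot} treats the bootstrap, and Sections \ref{sec:norm} and \ref{sec:trim} treat normalized and trimmed means. All proofs are in the appendix.

\section{Gaussian approximations for winsorized means}\label{sec:wins}

Write $\sigma_{p,j}=(\E|X_{1,j}-\mu_j|^p)^{1/p}$. Throughout, $d\ge2$ and $n>3$. We work in the model of \citet{KP25}.

\begin{assumption}\label{ass}
The vectors $X_1,\dots,X_n$ are i.i.d. For some $m>2$ and $0<b_1\le b_2<\infty$, we have $\sigma_{2,j}\ge b_1$ and $\sigma_{m,j}\le b_2$ for all $j$. The statistician sees random vectors $\tilde X_1,\dots,\tilde X_n$ such that $\tilde X_i\ne X_i$ for at most $\oeta n$ indices $i$, where $\oeta\in[0,1/2)$ is known and non-random.
\end{assumption}

The altered indices and values may depend on the entire clean sample.

\subsection{The estimator}

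Fix $\lambda_1>1$ and $\lambda_2>0$, and put
\begin{equation}\label{eq:eps}
\eps_n=\lambda_1\oeta+\lambda_2\frac{\log(dn)}n,\qquad k_n=\lceil\eps_nn\rceil,\qquad \delta_n=\sqrt n\,\eps_n^{1-1/m}.
\end{equation}
Suppose that $\eps_n<1/2$. Let $\hat\alpha_j\le\hat\beta_j$ be the $k_n$th smallest and the $k_n$th largest of $\tilde X_{1,j},\dots,\tilde X_{n,j}$. With $\phi_{\alpha,\beta}(x)=\max\{\alpha,\min\{x,\beta\}\}$, define
\[
\hat X_{i,j}=\phi_{\hat\alpha_j,\hat\beta_j}(\tilde X_{i,j}),\qquad
\hat\mu_W=\frac1n\sum_{i=1}^n\hat X_i,\qquad S_{n,W}=\sqrt n(\hat\mu_W-\mu).
\]
This is the statistic of \citet{KP25}, with their tuning.

\subsection{Gaussian approximation}\label{sec:gauss}

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds and $\eps_n<1/2$. There is a constant $C$, depending only on $b_2/b_1,\lambda_1,\lambda_2$ and $m$, such that
\[
\rho(S_{n,W},Z)\le C g_\Sigma\,\delta_n .
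\]
In particular, $\rho(S_{n,W},Z)\to0$ under \eqref{eq:threshold}, provided that $\sqrt{n\log d}\;\oeta^{1-1/m}\to0$.
\end{theorem}

To illustrate, let $m=6$ and $\oeta=0$. The bound \eqref{eq:KP} requires $\log d=o(n^{1/7})$, and \citet{K26} requires $\log d=o(n^{1/4}/(\log n)^{3/8})$. Theorem \ref{thm:main} requires $\log d=o(n^{1/4})$ in general, and only $\log d=o(n^{2/5})$ if $g_\Sigma$ stays bounded.

We outline the proof, writing $\ell=\log(dn)$. First, $S_{n,W}$ is within $C\delta_n$ of a normalized sum of i.i.d.\ vectors $Y_i$ bounded by $B\asymp(n/\ell)^{1/m}$. Such reductions are familiar from \citet{LuM21}, \citet{R24} and \citet{KP25}. We then exchange the $Y_i$ for Gaussian vectors one at a time, as in Lindeberg's method. When $t$ Gaussian summands are present, a bound based on $B$ alone shows that one exchange costs as much as moving the faces of the rectangle by $B\ell/t$, on the scale of the unnormalized sum. Summing over $t$ gives $B\ell\log n$. However, the Taylor remainder of the $j$th partial derivative is multiplied only by the $j$th coordinate of the summand. We can therefore split that coordinate at the \emph{step-dependent} level $(t/\ell)^{1/m}$ and use its marginal moment above this level. The cost falls to $(\ell/t)^{1-1/m}$, and these costs sum to a multiple of $B\ell$. We accumulate them as a random translation of the rectangle, so that no anti-concentration bound for non-Gaussian sums is needed.

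Several ingredients have precedents. The use of disjoint normal cones is due to \citet{N03}; for faces of higher codimension see \citet{FKLZ23} and \citet{GZ26}. Log-concavity of the Gaussian measures of facets is central in \citet{LM26}. Logistic smoothing, derivative bounds in terms of thin boundary layers, and anti-concentration in terms of $g_\Sigma$ all appear in \citet{CCKK26}. What we add to these is the step-dependent split, the absorption argument in Lemma \ref{lem:step}, and the random translation.

\subsection{Optimality}

For $\bar g\ge3$, define the minimax approximation error
\[
\mathfrak R_n(\bar g)=\inf_{\hat\mu}\ \sup\ \rho\big(\sqrt n(\hat\mu-\mu),Z\big).
\]
The supremum is over all distributions and contaminations that satisfy Assumption \ref{ass} and $g_\Sigma\le\bar g$. The infimum is over all estimators based on $\tilde X_1,\dots,\tilde X_n$. These may be randomized and may depend on $m,b_1,b_2,\bar g$ and $\oeta$. For $\bar g=\sqrt{2\log(2d)}$ the restriction on $g_\Sigma$ is void.

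\begin{theorem}\label{thm:lower}
Let $m>2$ and $b_2>b_1$. There are positive constants $c,C,n_0$, depending only on $m$ and $b_2/b_1$, such that for all $d\ge n\ge n_0$, $\oeta\in[0,1/2)$ and $3\le\bar g\le\sqrt{2\log(2d)}$,
\[
c\,\mathfrak r_n\le\mathfrak R_n(\bar g)\le C\,\mathfrak r_n,\qquad\text{where}\quad
\mathfrak r_n=\min\Big\{1,\ \bar g\sqrt n\Big(\oeta+\frac{\log d}n\Big)^{1-1/m}\Big\}.
\]
\end{theorem}

The winsorized mean attains this order without knowing $m$, $b_1$, $b_2$ or $\bar g$. For $\oeta=0$ and unrestricted width, Theorem \ref{thm:lower} recovers the necessity of \eqref{eq:threshold}, which is due to \citet{K26}. For $\oeta=0$ and fixed $\bar g$, the necessary and sufficient condition becomes $\log d=o(n^{(m-2)/(2m-2)})$. That the contamination condition in Theorem \ref{thm:main} cannot be avoided was shown, under side conditions, by \citet[Section 2]{R24}. Our treatment of $\oeta$ is a two-point argument of the same kind.

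\section{Bootstrap approximations for winsorized means}\label{sec:boot}

To use Theorem \ref{thm:main} in practice, one has to estimate the probabilities $\P(Z\in H)$. Let $\xi_1,\dots,\xi_n$ be i.i.d.\ standard normal, independent of everything else, and put
\[
\tilde Z=\frac1{\sqrt n}\sum_{i=1}^n\xi_i(\hat X_i-\hat\mu_W).
\]
This is the multiplier bootstrap of \citet{KP25}, except that we reuse the level $\eps_n$ instead of introducing a second one. Write $\P^*$ for probability given the data, and $\tilde c_{1-\alpha}$ for the $(1-\alpha)$-quantile of $\|\tilde Z\|_\infty$ under $\P^*$.

\begin{theorem}\label{thm:boot}
Under the assumptions of Theorem \ref{thm:main}, and with $C$ depending on the same quantities, every $H\in\mc H$ satisfies
\begin{equation}\label{eq:boot}
\P\Big(\big|\P^*(\tilde Z\in H)-\P(Z\in H)\big|>Cg_\Sigma\delta_n\Big)\le\frac C{n^2}.
\end{equation}
Furthermore,
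\begin{equation}\label{eq:cover}
\sup_{0<\alpha<1}\big|\P\big(\|S_{n,W}\|_\infty\le\tilde c_{1-\alpha}\big)-(1-\alpha)\big|\le Cg_\Sigma\delta_n.
\end{equation}
\end{theorem}

The usual route to such a result bounds the largest entrywise error of a covariance estimator and then compares two Gaussian laws. That route needs $\log^5d=o(n)$ however large $m$ is. We use a martingale argument instead.

\begin{remark}
The exceptional event in \eqref{eq:boot} depends on $H$. In contrast, Theorem 3.2 of \citet{KP25} holds simultaneously for all $H$, with a larger error bound. We do not claim a simultaneous version of \eqref{eq:boot}, and none is needed for \eqref{eq:cover}.
\end{remark}

\section{Normalized winsorized means}\label{sec:norm}

Confidence intervals are usually scaled coordinate by coordinate. Let $\tilde\sigma_j^2=n^{-1}\sum_i(\hat X_{i,j}-\hat\mu_{W,j})^2$, and define vectors $S_{n,W,S}$, $\tilde Z'$ and $Z'$ by
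\[
S_{n,W,S,j}=S_{n,W,j}/\tilde\sigma_j,\qquad \tilde Z'_j=\tilde Z_j/\tilde\sigma_j,\qquad Z'_j=Z_j/\sigma_{2,j}.
\]
A quotient with denominator zero is set to zero.

\begin{theorem}\label{thm:norm}
Theorems \ref{thm:main} and \ref{thm:boot} remain true when $(S_{n,W},Z,\tilde Z)$ is replaced by $(S_{n,W,S},Z',\tilde Z')$, also in the definition of $\tilde c_{1-\alpha}$.
\end{theorem}

Hence the intervals $\hat\mu_{W,j}\pm\tilde c_{1-\alpha}\tilde\sigma_j/\sqrt n$ have simultaneous coverage $1-\alpha+O(g_\Sigma\delta_n)$.

\section{Trimmed means}\label{sec:trim}

Let $\hat\mu_{T,j}$ be the average of $\tilde X_{1,j},\dots,\tilde X_{n,j}$ after deleting the $k_n-1$ smallest and the $k_n-1$ largest values. Put $S_{n,T}=\sqrt n(\hat\mu_T-\mu)$.

\begin{theorem}\label{thm:trim}
Theorem \ref{thm:main} and \eqref{eq:cover} remain true when $S_{n,W}$ is replaced by $S_{n,T}$.
\end{theorem}

The trimmed mean is therefore also optimal in the sense of Theorem \ref{thm:lower}.

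\appendix

\section{Reduction to bounded summands}\label{app:red}

Except in Appendix \ref{app:lower}, the letters $c$ and $C$ denote positive constants that depend only on $K:=b_2/b_1$, $\lambda_1$, $\lambda_2$ and $m$. Inequalities between vectors are coordinatewise, and a scalar added to a vector is added to every coordinate. We abbreviate $g=g_\Sigma$, $\eps=\eps_n$, $\ell=\log(dn)>2$ and $\vartheta=\eps^{1/2-1/m}$. Three simplifications apply to all upper bounds.

First, by coordinatewise location and scale equivariance, we may assume that $\mu=0$, $\sigma_{2,j}=1$ and $\sigma_{m,j}\le K$.

Second, all our statistics commute with sign changes. Passing to the vectors $(X_i,-X_i)$ and $(\tilde X_i,-\tilde X_i)$ in $\R^{2d}$ leaves $g$ unchanged and turns rectangles into orthants. So it suffices to treat the sets $\{x:x\le y\}$ with $y\in\R^d$; infinite endpoints are reached by a limit. After this doubling, we use \eqref{eq:eps} only through the inequality $\eps\ge\lambda_1\oeta+\lambda_2\ell/(2n)$. It implies
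\begin{equation}\label{eq:basic}
n^{-1/2}\le C\delta_n,\qquad \sqrt{\ell/n}\le C\vartheta,\qquad \vartheta\sqrt\ell\le C\delta_n .
\end{equation}

Third, since $g\ge\sqrt{2/\pi}$, we may assume that $\delta_n$ is below a small constant of our choice. Then $\vartheta$ and $\ell/n$ are as small as we need.

For vectors $Y_1,\dots,Y_n$, write $T_i=\sum_{s\le i}Y_s$ and $T_i^*=\sum_{s\le i}\xi_sY_s$. From now on, $\P^*$ and $\E^*$ also condition on the $Y_i$.

\begin{lemma}\label{lem:red}
There are i.i.d.\ centered vectors $Y_1,\dots,Y_n$ with unit variances and nonsingular covariance matrix $R$, and a number $B$, such that
\begin{equation}\label{eq:Y}
\|Y_1\|_\infty\le B,\qquad \max_j\E|Y_{1,j}|^m\le C,\qquad (n/\ell)^{1/m}\le B\le C(n/\ell)^{1/m},
\end{equation}
and such that the following statements hold.
\begin{itemize}
\item[(a)] One can couple $Z$ and $G\sim\mathsf N_d(0,R)$ so that $\E\|Z-G\|_\infty\le C\delta_n$ and $\P(\|Z-G\|_\infty>C\delta_n)\le1/n$.
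\item[(b)] With probability at least $1-Cn^{-2}$,
\begin{align*}
\|S-T_n/\sqrt n\|_\infty&\le C\delta_n&&\text{for }S\in\{S_{n,W},S_{n,W,S},S_{n,T}\},\\
\P^*\big(\|S^*-T_n^*/\sqrt n\|_\infty>C\delta_n\big)&\le1/n&&\text{for }S^*\in\{\tilde Z,\tilde Z'\}.
\end{align*}
\end{itemize}
In particular, $B\ge1$, $B\ell/\sqrt n\le C\delta_n$ and $1+\E\|G\|_\infty\le Cg$.
\end{lemma}

\begin{proof}
Let $B_0=C_0\eps^{-1/m}$, with $C_0$ chosen below, and let $X^\circ_{i,j}=\phi_{-B_0,B_0}(X_{i,j})$. Then
\[
|\E X^\circ_{1,j}|\le K^mB_0^{1-m}\le C\eps^{1-1/m},\qquad \E(X_{1,j}-X^\circ_{1,j})^2\le K^mB_0^{2-m}\le C\vartheta^2.
\]
Let $\chi_{i,j}$ be i.i.d.\ uniform signs, independent of everything else. Define
\[
Y_{i,j}=\big(X^\circ_{i,j}-\E X^\circ_{1,j}+\chi_{i,j}/n\big)/s_j,
\]
where $s_j$ is the standard deviation of the numerator. The signs serve only to make $R$ nonsingular. The triangle inequality in $L^2$ gives $|s_j-1|\le C\vartheta\le1/2$ and $\E(X_{1,j}-Y_{1,j})^2\le C\vartheta^2$. Since $B_0\le C(n/\ell)^{1/m}$, \eqref{eq:Y} follows.

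For (a), let $(Z,G)$ be centered Gaussian with the covariance matrix of $(X_1,Y_1)$. Each $Z_j-G_j$ has standard deviation at most $C\vartheta$. Now use the Gaussian tail bound, a union bound and \eqref{eq:basic}.

For (b), put $\kappa=1-1/\lambda_1$. The number $N_j$ of indices $i$ with $|X_{i,j}|>B_0$ is binomial with mean at most $(K/C_0)^m\eps n$. Chernoff's bound $\P(N_j\ge x)\le(e\E N_j/x)^x$ gives $\P(N_j\ge\kappa\eps n)\le(dn)^{-2}$ if $C_0$ is large enough. Let $\|\cdot\|_n$ denote the root mean square over $i=1,\dots,n$. We have $\operatorname{Var}(Y_{1,j}^2)\le B^2$ and $B\sqrt{\ell/n}\le C\vartheta$. Together with Bernstein's inequality, this shows that with probability at least $1-Cn^{-2}$, for all $j$,
\[
N_j<\kappa\eps n,\qquad |T_{n,j}|\le C\sqrt{n\ell},\qquad \big|\|Y_{\cdot,j}\|_n^2-1\big|\le C\vartheta .
\]
We work on this event. Fewer than $\kappa\eps n+\oeta n\le k_n$ of the values $\tilde X_{1,j},\dots,\tilde X_{n,j}$ lie outside $[-B_0,B_0]$. Hence $-B_0\le\hat\alpha_j\le\hat\beta_j\le B_0$. Consequently $\hat X_{i,j}=X^\circ_{i,j}$ unless observation $i$ is contaminated or $\tilde X_{i,j}\notin[\hat\alpha_j,\hat\beta_j]$. There are at most $3\eps n$ such indices, and each difference is at most $2B_0$ in absolute value. Thus
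\[
n^{-1/2}\sum_i|\hat X_{i,j}-X^\circ_{i,j}|\le C\delta_n,\qquad \|\hat X_{\cdot,j}-X^\circ_{\cdot,j}\|_n\le C\vartheta .
\]
The first inequality and \eqref{eq:basic} give
\[
|S_{n,W,j}-T_{n,j}/\sqrt n|\le C\delta_n+\sqrt n|\E X^\circ_{1,j}|+n^{-1/2}+C|s_j-1|\sqrt\ell\le C\delta_n .
\]
In particular $|S_{n,W,j}|\le C\sqrt\ell$ and $|\hat\mu_{W,j}|\le C\vartheta$. The second inequality now gives, in turn,
\[
\|\hat X_{\cdot,j}-\hat\mu_{W,j}-Y_{\cdot,j}\|_n\le C\vartheta,\quad |\tilde\sigma_j-1|\le C\vartheta\le\tfrac12,\quad
\|(\hat X_{\cdot,j}-\hat\mu_{W,j})/\tilde\sigma_j-Y_{\cdot,j}\|_n\le C\vartheta .
\]
So $\|S_{n,W,S}-S_{n,W}\|_\infty\le C\vartheta\sqrt\ell\le C\delta_n$. Moreover, under $\P^*$ the coordinates of $S^*-T_n^*/\sqrt n$ are centered Gaussian with standard deviation at most $C\vartheta$, and we conclude as in (a). Finally, $\hat\mu_{T,j}\in[\hat\alpha_j,\hat\beta_j]$, so that
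\[
|S_{n,W,j}-S_{n,T,j}|=\frac{k_n-1}{\sqrt n}\,|\hat\alpha_j+\hat\beta_j-2\hat\mu_{T,j}|\le2\sqrt n\,\eps B_0\le C\delta_n.\qedhere
\]
\end{proof}

\section{Preparatory lemmas}

Let $Y_i$, $R$, $B$ and $G$ be as in Lemma \ref{lem:red}. Define
\[
\Psi(y)=\P(G\le y),\qquad \D=\sum_j\partial_j,\qquad \Delta=\sum_{j,k}R_{j,k}\partial_j\partial_k .
\]
Because $R$ is nonsingular, $\Psi$ is smooth and each of its derivatives is bounded. No constant below depends on the eigenvalues of $R$.

\begin{lemma}\label{lem:gauss}
For $\Lambda\ge1$, put $\mc E(y)=\Psi(y+1/\Lambda)-\Psi(y)+d^2e^{-\Lambda^2/2}$. With an absolute constant $C$, the following hold on $\R^d$:
\[
\|\nabla\Psi\|_1=\D\Psi\le1+\E\|G\|_\infty,\qquad \D\Psi\le C\Lambda\,\mc E,\qquad -\Delta\D\Psi\le C\Lambda^3\mc E .
\]
\end{lemma}

\begin{proof}
Write $G_j=\langle u_j,N\rangle$, where $u_1,\dots,u_d$ are linearly independent unit vectors and $N$ has the standard Gaussian law $\gamma$ on $\R^d$. Fix $y$, and let $\mc K=\{x:\langle u_j,x\rangle\le y_j\text{ for all }j\}$. For a set $J$ of one or two indices, let $z_J$ be the point of $\operatorname{span}\{u_j:j\in J\}$ with $\langle u_j,z_J\rangle=y_j$ for $j\in J$. Let $P_J=\P(z_J+N_J^\perp\in\mc K)$, where $N_J^\perp$ is the component of $N$ orthogonal to this span. Write $\varphi$ for the standard normal density and $\omega_{jk}=\arccos R_{j,k}$. Conditioning gives, for $j\neq k$,
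\[
\partial_j\Psi=\varphi(y_j)P_{\{j\}},\qquad
\partial_j\partial_k\Psi=\frac{e^{-|z_{\{j,k\}}|^2/2}}{2\pi\sin\omega_{jk}}P_{\{j,k\}} .
\]
The probability $P_{\{j\}}=\P(G_k-R_{j,k}G_j\le y_k-R_{j,k}y_j\text{ for all }k\ne j)$ does not change when $y$ moves along the $j$th column of $R$. Hence $\sum_kR_{j,k}\partial_k\partial_j\Psi=-y_j\partial_j\Psi$, and so $\Delta\Psi=-\sum_jy_j\partial_j\Psi$. Applying $\D$ to the second identity and using the first again, we get
\begin{equation}\label{eq:identity}
-\Delta\D\Psi=\sum_j(1-y_j^2)\partial_j\Psi+\sum_{j<k}(1-R_{j,k})(y_j+y_k)\partial_j\partial_k\Psi .
\end{equation}

Let $\mc C_J$ be the set of points $x+v$ such that $x\in\mc K$, $\langle u_j,x\rangle=y_j$ for $j\in J$, and $v=\sum_{j\in J}t_ju_j$ with all $t_j>0$. Let $\mc C_J'$ be the part of $\mc C_J$ where $|v|\le1/\Lambda$. The point of $\mc K$ nearest to $x+v$ is $x$, and $v$ determines $J$ by linear independence. So the sets $\mc C_J$ are disjoint from each other and from $\mc K$. On $\mc C'_J$ no constraint is violated by more than $1/\Lambda$. Therefore
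\begin{equation}\label{eq:cones}
\sum_J\gamma(\mc C_J')\le\Psi(y+1/\Lambda)-\Psi(y).
\end{equation}

The Mills ratio bound $\varphi(s)\le(1+s^+)\int_s^\infty\varphi$ gives $\partial_j\Psi\le(1+y_j^+)\gamma(\mc C_{\{j\}})$. If $N\in\mc C_{\{j\}}$, then $y_j^+\le\|G\|_\infty$. Summing over $j$ proves the first claim.

If $|z|\le\Lambda$ and $|v|\le1/\Lambda$, then $e^{-|z+v|^2/2}\ge e^{-3/2}e^{-|z|^2/2}$. Thus $\partial_j\Psi\le e^{3/2}\Lambda\gamma(\mc C'_{\{j\}})$ if $|y_j|\le\Lambda$. Otherwise $\partial_j\Psi\le e^{-\Lambda^2/2}$. By \eqref{eq:cones}, the second claim follows.

Now let $J=\{j,k\}$ and $\omega=\omega_{jk}$. We have $y_j+y_k=\langle u_j+u_k,z_J\rangle\le2\cos(\omega/2)|z_J|$. Also $2(1-\cos\omega)\cos(\omega/2)/\sin\omega=2\sin(\omega/2)\le\omega$. So the $(j,k)$ term in \eqref{eq:identity} is at most
\[
\frac\omega{2\pi}|z_J|e^{-|z_J|^2/2}P_J .
\]
If $|z_J|>\Lambda$, this is at most $\Lambda e^{-\Lambda^2/2}$. If $|z_J|\le\Lambda$, it is at most $2e^{3/2}\Lambda^3\gamma(\mc C_J')$, because $v$ ranges over a planar sector of area $\omega/(2\Lambda^2)$. The first sum in \eqref{eq:identity} is at most $\D\Psi$. Hence \eqref{eq:cones} and the second claim give the third.
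\end{proof}

Next we introduce two smoothing variables, independent of each other and of everything else. Let $\Gamma$ have the multivariate logistic distribution function
\[
\mc L(y)=\Big(1+\sum_je^{-y_j/B}\Big)^{-1}.
\]
One can take $\Gamma_j=B(\gamma_j-\gamma_0)$ with i.i.d.\ standard Gumbel variables $\gamma_0,\dots,\gamma_d$. Note that $\P(|\Gamma_j|>Bs)\le2e^{-s}$. Let $\zeta$ be a scalar with density $(4B)^{-1}e^{-|s|/(2B)}$, and write $\bar f(y)=\E f(y-\zeta)$.

From now on $\Lambda^2=8\ell$. For $t\in[\Lambda^2,2n]$, put
\[
F_t(y)=\P(\sqrt tG+\Gamma\le y),\qquad w=\sqrt t/\Lambda,\qquad \tau=w^{2/m},\qquad
\mc E_t(y)=F_t(y+w)-F_t(y)+n^{-2}.
\]
Then $w\ge1$, and $\tau\le B$ by \eqref{eq:Y}. Suppressing $t$, let
\[
q_j=\partial_jF_t>0,\qquad v_j=(\nabla\log q_j)'R\,(\nabla\log q_j).
\]

\begin{lemma}\label{lem:smooth}
Each $q_j$ is log-concave, and $\|\nabla\log q_j\|_1\le3/B$. Moreover,
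\[
\sum_jq_je^{v_j}(1+w^2v_j)\le\frac{C\mc E_t}w,\qquad -\Delta\D F_t\le\frac{C\mc E_t}{w^3}.
\]
\end{lemma}

\begin{proof}
The function $\partial_j\mc L=B^{-1}e^{-y_j/B}\mc L^2$ is log-concave, and $\|\nabla\partial_j\mc L\|_1\le(3/B)\partial_j\mc L$. Both properties pass to $q_j(y)=\E\,\partial_j\mc L(y-\sqrt tG)$. For the first, we use that marginals of log-concave functions are log-concave \citep{P73}.

Since $F_t(y)=\E\Psi((y-\Gamma)/\sqrt t)$, Lemma \ref{lem:gauss} gives $\D F_t\le C\mc E_t/w$ and $-\Delta\D F_t\le C\mc E_t/w^3$. The same representation shows that $p_j:=\sqrt t\,q_j\le1$ everywhere.

With $N\sim\mathsf N_d(0,I_d)$, a change of variables gives
\[
e^{|h|^2/2}q_j(y+\sqrt tR^{1/2}h)=\E\big[\partial_j\mc L(y-\sqrt tR^{1/2}N)e^{-\langle N,h\rangle}\big].
\]
The right side is log-convex in $h$. The gradient of its logarithm at zero is $b=\sqrt tR^{1/2}\nabla\log q_j(y)$, and $|b|^2=tv_j(y)$. Hence
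\[
0\ge\log p_j(y+\sqrt tR^{1/2}h)\ge\log p_j(y)+\langle b,h\rangle-|h|^2/2.
\]
Taking $h=b$ yields $tv_j\le2\log(1/p_j)$.

If $p_j\ge e^{-\Lambda^2/2}$, then $v_j\le w^{-2}\le1$. These indices contribute at most $2e\,\D F_t$ to the sum in the lemma. For each of the others, $t\ge16$ and $w^2\le t$ give
\[
q_je^{v_j}(1+w^2v_j)\le t^{-1/2}p_j^{7/8}\big(1+2\log(1/p_j)\big)\le Cw^{-1}p_j^{1/2}\le Cw^{-1}(dn)^{-2}.\qedhere
\]
\end{proof}

The next lemma controls one exchange. Define the Taylor remainders
\[
r_j(y,h)=q_j(y+h)-q_j(y)-\langle\nabla q_j(y),h\rangle .
\]

\begin{lemma}\label{lem:step}
Let $W$ be distributed as $-Y_1$, as $\xi_1Y_1$, or as $G$. For $\theta\in[0,1]$, put $A_\theta(y)=\sum_j\E|W_jr_j(y,\theta W)|$. Then, for all $y$,
\[
\sup_{0\le\theta\le1}\bar A_\theta(y)\le C\tau w^{-3}\bar{\mc E}_t(y),\qquad
\big|\E\bar F_t(y+W)-\bar F_{t+1}(y)\big|\le C\tau w^{-3}\bar{\mc E}_t(y).
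\]
\end{lemma}

\begin{proof}
In all three cases $W$ is centered with covariance matrix $R$. Differentiating in $\theta$ shows that
\begin{equation}\label{eq:e}
e_\theta(y):=\E F_t(y+\theta W)-F_t(y)-\frac{\theta^2}2\Delta F_t(y)=\int_0^\theta\sum_j\E[W_jr_j(y,uW)]\,du .
\end{equation}
Put $U_j=\langle\nabla\log q_j(y),W\rangle$, so that $\E U_j^2=v_j$. We have
\begin{equation}\label{eq:mom}
\E[U_j^2e^{|U_j|}]\le Cv_je^{v_j},\qquad \E[|W_j|^me^{|U_j|}]\le Ce^{v_j}.
\end{equation}
In the first two cases this follows from $|U_j|\le3$ and $|U_j|\le3|\xi_1|$, respectively, and from \eqref{eq:Y}. In the third it follows from the Cauchy--Schwarz inequality and $\E e^{2|U_j|}\le2e^{2v_j}$.

Log-concavity gives $0\le q_j(y+\theta W)\le q_j(y)e^{\theta U_j}$. Writing $r_j=r_j(y,\theta W)$, we deduce
\begin{equation}\label{eq:r}
r_j^+\le\tfrac12q_j(y)U_j^2e^{|U_j|},\qquad |r_j|\le q_j(y)e^{|U_j|}.
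\end{equation}
To handle the negative parts, use $|r_j|=2r_j^+-r_j$ together with
\[
\sum_j\E r_j=\E\,\D F_t(y+\theta W)-\D F_t(y)=\D e_\theta(y)+\frac{\theta^2}2\Delta\D F_t(y).
\]
By \eqref{eq:mom}, \eqref{eq:r} and Lemma \ref{lem:smooth}, it follows that
\[
\sum_j\E|r_j|\le Cw^{-3}\mc E_t-\D e_\theta,\qquad \sum_j\E\big[|W_j|^m|r_j|\big]\le Cw^{-1}\mc E_t .
\]
Now split $|W_j|\le\tau+\tau^{1-m}|W_j|^m$, and note that $\tau^{1-m}=\tau w^{-2}$. This gives
\[
A_\theta\le C\tau w^{-3}\mc E_t-\tau\,\D e_\theta .
\]
We average this inequality over $\zeta$. The functions $e_\theta$ and $\D e_\theta$ are bounded, and the logarithmic derivative of the density of $\zeta$ has modulus $1/(2B)$. Integration by parts and \eqref{eq:e} therefore give
\[
|\E\,\D e_\theta(y-\zeta)|\le\frac1{2B}\E|e_\theta(y-\zeta)|\le\frac1{2B}\sup_u\bar A_u(y).
\]
Since $\tau\le B$, we obtain
\[
\sup_\theta\bar A_\theta(y)\le C\tau w^{-3}\bar{\mc E}_t(y)+\tfrac12\sup_\theta\bar A_\theta(y).
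\]
The supremum is finite by \eqref{eq:r}, so the last term can be absorbed. This proves the first claim. For the second, note that $\bar F_{t+1}(y)=\E\bar F_t(y+G)$. Apply \eqref{eq:e} with $\theta=1$ to $W$ and to $G$, average over $\zeta$, and subtract.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{lemma}\label{lem:clt}
We have $\sup_{y}|\P(T_n/\sqrt n\le y)-\Psi(y)|\le CgB\ell/\sqrt n$.
\end{lemma}

\begin{proof}
Let $t_*=C_1\ell$, where $C_1\ge8$ is chosen below. We may assume that $t_*\le n$. For $i=0,\dots,n$, put
\[
t_i=t_*+n-i,\qquad w_i=\sqrt{t_i}/\Lambda,\qquad V_i(y)=\E\bar F_{t_i}(y-T_i).
\]
Let $\Xi=\sqrt{t_*}G'+\Gamma+\zeta$, where $G'$ is an independent copy of $G$. Then
\[
V_0(y)=\P(\sqrt nG+\Xi\le y),\qquad V_n(y)=\P(T_n+\Xi\le y).
\]
Union bounds give
\begin{equation}\label{eq:Xi}
\E\|\Xi\|_\infty\le CB\ell,\qquad \P(\|\Xi\|_\infty>CB\ell)\le1/n .
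\end{equation}

\emph{Step 1: one exchange.} By Lemma \ref{lem:smooth}, $q_j(x)\le e^3q_j(x-Y_i)$. Summing over $j$ and integrating along the diagonal gives $\mc E_t(x)\le e^3\mc E_t(x-Y_i)$. Apply Lemma \ref{lem:step} with $t=t_i$ at the point $y-T_{i-1}$, and take expectations. This yields
\begin{equation}\label{eq:rec}
|V_i(y)-V_{i-1}(y)|\le\pi_i\big[V_i(y+w_i)-V_i(y)+n^{-2}\big],\qquad \pi_i=C_2w_i^{2/m-3},
\end{equation}
where $C_2\ge1$ does not depend on $C_1$. Choose $C_1=8C_2$. Then $\pi_i\le C_2w_i^{-2}\le1$. Since $t_i\ge n-i+1$,
\begin{equation}\label{eq:sum}
\sum_{i=1}^nw_i^{2/m-2}\le(8\ell)^{1-1/m}\sum_{s=1}^ns^{1/m-1}\le8m\,\ell^{1-1/m}n^{1/m}\le CB\ell .
\end{equation}

\emph{Step 2: random translations.} One side of \eqref{eq:rec} gives
\[
V_{i-1}(y)\le\E V_i(y+w_i\beta_i)+n^{-2},
\]
where $\beta_i$ is Bernoulli with mean $\pi_i$. The other side can be written as
\[
V_i(y)\le\frac1{1+\pi_i}V_{i-1}(y)+\frac{\pi_i}{1+\pi_i}\big[V_i(y+w_i)+n^{-2}\big].
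\]
Substituting this inequality into itself repeatedly gives
\[
V_i(y)\le\E V_{i-1}(y+w_i\beta_i')+n^{-2},
\]
where $\beta_i'$ is geometric on $\{0,1,\dots\}$ with mean $\pi_i$. Take all $\beta_i$ and $\beta_i'$ independent of each other and of everything else. Put $\Pi=\sum_iw_i\beta_i$ and $\Pi'=\sum_iw_i\beta_i'$. Chaining the inequalities over $i$, we obtain
\begin{equation}\label{eq:shift}
V_0(y)\le\E V_n(y+\Pi)+1/n,\qquad V_n(y)\le\E V_0(y+\Pi')+1/n .
\end{equation}
By \eqref{eq:sum}, $\E\Pi=\E\Pi'\le CB\ell$.

\emph{Step 3: removing the smoothing.} Let $\Theta(y)=\P(T_n\le y)-\Psi(y/\sqrt n)$ and $\Theta_*=\sup_y|\Theta(y)|$. By Lemma \ref{lem:gauss}, the functions $\Psi(\cdot/\sqrt n)$ and $V_0$ are Lipschitz for $\|\cdot\|_\infty$ with constant $a=Cg/\sqrt n$. Set $b=a\E\Pi+1/n$. Then \eqref{eq:shift} gives, for all $y$,
\[
\E\Theta(y-\Xi)\le b,\qquad \E\Theta(y+\Pi-\Xi)\ge-b .
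\]
Let $h=4\E(\|\Xi\|_\infty+\Pi)\le CB\ell$. The event $\{\|\Xi\|_\infty+\Pi\le h\}$ has probability $p\ge3/4$. On this event, monotonicity of distribution functions gives, for every $x$,
\[
\Theta(x+h-\Xi)\ge\Theta(x)-2ah,\qquad \Theta(x-h+\Pi-\Xi)\le\Theta(x)+2ah .
\]
Combining the last two displays, we find $p(|\Theta(x)|-2ah)-(1-p)\Theta_*\le b$. Taking the supremum over $x$ yields $\Theta_*\le2b+4ah\le CgB\ell/\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:red} and \ref{lem:gauss}, $\Psi$ is Lipschitz for $\|\cdot\|_\infty$ with constant $Cg$. Lemma \ref{lem:red}(a) and \eqref{eq:basic} thus give
\begin{equation}\label{eq:ZG}
\sup_y|\P(Z\le y)-\Psi(y)|\le Cg\delta_n .
\end{equation}
Lemmas \ref{lem:red}(b) and \ref{lem:clt} give
\[
\P(S_{n,W}\le y)\le\P(T_n/\sqrt n\le y+C\delta_n)+Cn^{-2}\le\Psi(y)+Cg\delta_n .
\]
In the same way, $\P(S_{n,W}\le y)\ge\Psi(y)-Cg\delta_n$. This proves the bound. The convergence statement follows from
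\[
g\delta_n\le C\sqrt{n\log d}\;\oeta^{1-1/m}+C\big(\ell^{3m-2}/n^{m-2}\big)^{1/(2m)}.\qedhere
\]
\end{proof}

\begin{remark}
Lemma \ref{lem:clt} uses $B\ge(n/\ell)^{1/m}$, and the constant in \eqref{eq:sum} grows with $m$. The lemma therefore does not remove the last logarithm in \eqref{eq:cckk} when $B$ is fixed.
\end{remark}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

In this section, constants depend only on $m$ and $b_2/b_1$, and the simplifications of Appendix \ref{app:red} are not in force. The upper bound is Theorem \ref{thm:main} with $\lambda_1=2$ and $\lambda_2=1$. If this choice gives $\eps_n\ge1/2$, then $\mathfrak r_n=1$ and there is nothing to prove.

For the lower bound, rescale so that $b_1=1$. Put $\kappa=\frac12\min\{b_2-1,1\}$ and $L=\log d$. Fix an estimator $\hat\mu$ and let $\rho$ be its worst-case error. Since $\mathfrak r_n\ge n^{-1/2}$ and $d\ge n\ge n_0$, it is enough to show that
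\begin{equation}\label{eq:goal}
2\rho+2d^{-5/8}\ge c\,\mathfrak r_n .
\end{equation}

Let $d_1$ be the largest integer with $d_1\le d^{1/8}$ and $\sqrt{2\log(2d_1)}\le\bar g-1$. Then $d_1\ge1$ and $\sqrt{\log(2d_1)}\ge c\bar g$. Let $M$ be the maximum of i.i.d.\ standard normal variables $N_1,\dots,N_{d_1}$. By the Gumbel limit theorem for Gaussian maxima, $M$ lies in some fixed interval of length $C/\bar g$ with probability at least $0.9$.

We also use an elementary fact. Let $U\le U'$ be random variables. Suppose that, with probability at least $1/2$, both lie in a fixed interval of length $l$ and $U'-U\ge s$. Integrating $\P(U\le t<U')$ over that interval gives
\begin{equation}\label{eq:gap}
\sup_t\big[\P(U\le t)-\P(U'\le t)\big]\ge\frac s{2l}.
\end{equation}

Below, $\chi_0,\chi_1,\dots$ are uniform signs and $I$ is Bernoulli with mean $p$. All ingredients of a construction are independent. Vectors with fewer than $d$ coordinates are filled up with copies of their first coordinate.

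\medskip\noindent\emph{Case 1: $\oeta n\le L$.} We use no contamination. Put
\[
d_2=\lfloor d^{7/8}\rfloor,\quad \nu=\lfloor\tfrac34\log_2d\rfloor,\quad p=\min\Big\{1,\frac L{8n}\Big\},\quad
\sigma=\min\Big\{\kappa p^{1/2-1/m},\frac1{\sqrt{2\log(2d)}}\Big\}.
\]
Given a centered random vector $V\in\{-1,1\}^{d_2}$, consider the law of the vector with coordinates
\[
\chi_u+\sigma p^{-1/2}IV_v,\qquad 1\le u\le d_1,\quad 1\le v\le d_2 .
\]
These coordinates are centered, with variance at least one and $L^m$ norm at most $1+\kappa$. The Gaussian counterpart has coordinates $N_u+\sigma N'_v$, where $N'\sim\mathsf N_{d_2}(0,\operatorname{Cov}V)$. So $g_\Sigma\le\sqrt{2\log(2d_1)}+1\le\bar g$, and the law belongs to our class.

Let $P_0$ be this law when $V$ has independent coordinates. For a map $f:\{1,\dots,d_2\}\to\mathbb F_2^\nu$, let $P_f$ be the law obtained from
\[
V_v=\chi_0(-1)^{\langle f(v),\omega\rangle},\qquad \omega\text{ uniform on }\mathbb F_2^\nu .
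\]
Under $P_f$, the covariance of $V_v$ and $V_{v'}$ is one if $f(v)=f(v')$, and zero otherwise. Let $M'_k$ be the maximum of the first $k$ terms of a further i.i.d.\ standard normal sequence. Under $P_0$, $\max_jZ_j$ has the law of $U'=M+\sigma M'_{d_2}$. Under every $P_f$, it is stochastically dominated by $U=M+\sigma M'_{2^\nu}$.

Now draw $f$ uniformly at random, and then a sample of size $n$ from $P_f$. Let $I_i$ and $\omega_i$ be the variables behind observation $i$. Condition on them, and suppose that the vectors $\omega_i$ with $I_i=1$ are linearly independent. Then the corresponding bits $\langle f(v),\omega_i\rangle$ are i.i.d.\ uniform, so the sample has the same conditional law as under $P_0$. Linear independence fails with probability at most
\[
\E\,2^{\sum_iI_i-\nu}=(1+p)^n2^{-\nu}\le2d^{-5/8}.
\]
This number therefore bounds the total variation distance between $P_0^{\otimes n}$ and the mixture of the laws $P_f^{\otimes n}$. All these laws have mean zero. Considering the event $\{\sqrt n\max_j\hat\mu_j\le t\}$, we obtain
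\[
\P(U\le t)-\rho\le\P(U'\le t)+\rho+2d^{-5/8}\qquad\text{for all }t .
\]
As $d\to\infty$, we have $M'_{2^\nu}/\sqrt{2L}\to\sqrt{3/4}$ and $M'_{d_2}/\sqrt{2L}\to\sqrt{7/8}$ in probability. For $n_0$ large, \eqref{eq:gap} thus applies with $s=c\sigma\sqrt L$ and $l=C/\bar g+2\sigma\sqrt L$. Hence $2\rho+2d^{-5/8}\ge c\min\{1,\bar g\sigma\sqrt L\}$. Since $\sigma\sqrt L\ge c\min\{1,\sqrt n(L/n)^{1-1/m}\}$ and $\oeta\le L/n$, this gives \eqref{eq:goal}.

\medskip\noindent\emph{Case 2: $\oeta n>L$.} Put $p=\oeta/8$, and let $P_\pm$ be the laws of the vectors with coordinates
\[
\chi_u\pm\kappa p^{-1/m}I,\qquad 1\le u\le d_1 .
\]
The variances are at least one, and the centered $L^m$ norms are at most $1+2\kappa\le b_2$. Both laws have the Gaussian counterpart $(N_u+\sigma N_0)_u$, where $N_0$ is standard normal and $\sigma=\kappa p^{1/2-1/m}\sqrt{1-p}\le1$. So both belong to our class. Under $P_\pm$, every coordinate of $\sqrt n\mu$ equals $\pm s$, where $s=\kappa\sqrt n\,p^{1-1/m}$. For $n_0$ large we have $np\ge1$, and hence $\sigma\le s$.

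Let the adversary remove all the terms $\pm\kappa p^{-1/m}I_i$ if $\sum_iI_i\le\oeta n$, and do nothing otherwise. By Chernoff's bound, the second case has probability at most $(e/8)^{\oeta n}\le1/d$. The two observed samples are therefore within total variation distance $1/d$. Put $U=M+\sigma N_0-s$ and $U'=U+2s$. The event $\{\sqrt n\max_j\hat\mu_j\le t\}$ now gives
\[
\P(U\le t)-\P(U'\le t)\le2\rho+1/d\qquad\text{for all }t.
\]
By \eqref{eq:gap} with $l=C(1/\bar g+s)$, we get $2\rho+1/d\ge c\min\{1,\bar gs\}$. Since $L/n<\oeta$, this gives \eqref{eq:goal}.\qed

\section{Proofs for Section \ref{sec:boot}}

We use the inequality of \citet{F75} in the following form. If $D_1,\dots,D_n$ are martingale differences with $|D_i|\le b$ and $\sum_i\E[D_i^2\mid\mc F_{i-1}]\le v$ almost surely, then $\P(|\sum_iD_i|\ge x)\le2\exp\{-x^2/(2v+2bx)\}$ for $x>0$.

\begin{lemma}\label{lem:boot}
For each $y\in\R^d$, with probability at least $1-Cn^{-2}$,
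\[
|\P^*(T_n^*\le y)-\Psi(y/\sqrt n)|\le CgB\ell/\sqrt n .
\]
\end{lemma}

\begin{proof}
Keep $t_i$, $w_i$, $V_0$ and $\Xi$ from the proof of Lemma \ref{lem:clt}. Put $\mc F_i=\sigma(Y_1,\dots,Y_i)$ and $V_i^*=\E^*\bar F_{t_i}(y-T_i^*)$. Then $V_0^*=V_0(y)$ and $V_n^*=\P^*(T_n^*+\Xi\le y)$.

\emph{Step 1: anti-concentration.} For $a=C_3g/\sqrt n$, define the event
\[
\Omega_i=\Big\{\sup_x\E^*\D F_{t_i}(x-T^*_{i-1})\le a\Big\}\in\mc F_{i-1}.
\]
We claim that $\P(\bigcap_i\Omega_i)\ge1-Cn^{-2}$ if $C_3$ is large. Recall that $B\ell/\sqrt n$ is small. Chernoff's bounds for variables in $[0,4B^2]$ show that, with probability at least $1-Cn^{-2}$, for all $j,k$ and both signs,
\[
\sum_{s\le n/2}Y_{s,j}^2\ge\frac n8,\qquad \frac1n\sum_{s=1}^n(Y_{s,j}\pm Y_{s,k})^2\le2\E(G_j\pm G_k)^2+\frac{CB^2\ell}n .
\]
On this event, compare the $2d$ variables $\pm T^*_{n,j}/\sqrt n$ with the variables $\pm\sqrt2G_j$, each perturbed by independent Gaussian noise of variance $CB^2\ell/n$. The Sudakov--Fernique inequality gives
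\[
\E^*\|T_n^*\|_\infty\le\sqrt{2n}\,\E\|G\|_\infty+CB\ell\le Cg\sqrt n.
\]
By Jensen's inequality, the same bound holds for every $T^*_{i-1}$. So under $\P^*$, the vector $T^*_{i-1}+\sqrt{t_i}G'$ is nondegenerate Gaussian, with variances at least $n/8$ and expected maximum norm at most $Cg\sqrt n$. Standardize its coordinates, apply the first bound of Lemma \ref{lem:gauss}, and average over $\Gamma$. This proves the claim.

\emph{Step 2: one increment.} Fix $i$, take $t=t_i$, and work on $\Omega_i$. Let
\[
x=y-T^*_{i-1}-\zeta,\qquad W=-\xi_iY_i,\qquad U_j^0=\langle\nabla\log q_j(x),Y_i\rangle,
\]
so that $|U_j^0|\le3$. Expanding as in \eqref{eq:e}, we get $V_i^*=\E^*F_t(x)+Q_i+Q_i'$, where
\[
Q_i=\frac12\sum_j\E^*[q_j(x)Y_{i,j}U_j^0],\qquad Q_i'=\int_0^1\sum_j\E^*[W_jr_j(x,uW)]\,du .
\]
The term $\E^*F_t(x)$ is $\mc F_{i-1}$-measurable. On $\Omega_i$ we have $\sum_j\E^*q_j(x)\le a$ and $\E^*\mc E_t(x)\le aw_i+n^{-2}\le Caw_i$. Put $\kappa_i=aw_i^{2/m-2}$. Then \eqref{eq:r} and Lemma \ref{lem:step} give
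\[
|Q_i|+|Q_i'|\le CBa,\qquad
\E\big[|Q_i'|\bigm|\mc F_{i-1}\big]+\big|\E[V_i^*\mid\mc F_{i-1}]-V^*_{i-1}\big|\le C\kappa_i .
\]
By the Cauchy--Schwarz inequality, $Q_i^2\le a\sum_j\E^*[q_j(x)Y_{i,j}^2(U_j^0)^2]$. Moreover,
\[
Y_{i,j}^2(U_j^0)^2\le B\big(\tau(U_j^0)^2+9\tau^{1-m}|Y_{i,j}|^m\big).
\]
By Lemma \ref{lem:smooth}, therefore,
\[
\E[Q_i^2\mid\mc F_{i-1}]\le CBa\,\tau w_i^{-2}\,\E^*\sum_jq_j(x)\big(1+w_i^2v_j(x)\big)\le CBa\kappa_i .
\]
The bounds on $Q_i'$ give $\E[(Q_i')^2\mid\mc F_{i-1}]\le CBa\kappa_i$ as well.

\emph{Step 3: summation.} By \eqref{eq:sum}, $\sum_i\kappa_i\le CBa\ell$. The martingale differences $D_i=\mathbf 1_{\Omega_i}(V_i^*-\E[V_i^*\mid\mc F_{i-1}])$ thus satisfy the conditions of Freedman's inequality with $b=CBa$ and $v=C(Ba)^2\ell$. Hence $|\sum_iD_i|\le CBa\ell$ with probability at least $1-2e^{-2\ell}$. Adding the conditional drifts and using Step 1, we find that, with probability at least $1-Cn^{-2}$,
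\[
|\P^*(T_n^*+\Xi\le y)-\P(\sqrt nG+\Xi\le y)|\le CBa\ell .
\]
Apply this with $y\pm CB\ell$ in place of $y$. The tail bound in \eqref{eq:Xi} and the Lipschitz property of $\Psi$ then give the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
On the event in Lemma \ref{lem:red}(b),
\[
\P^*\big(T_n^*/\sqrt n\le y-C\delta_n\big)-\tfrac1n\le\P^*(\tilde Z\le y)\le\P^*\big(T_n^*/\sqrt n\le y+C\delta_n\big)+\tfrac1n .
\]
Apply Lemma \ref{lem:boot} to both ends. Together with the Lipschitz property of $\Psi$ and \eqref{eq:ZG}, this gives \eqref{eq:boot}.

For \eqref{eq:cover}, return to the original coordinates. Let $b=Cg\delta_n$ dominate the error bounds in Theorem \ref{thm:main} and \eqref{eq:boot}. The law of $\|Z\|_\infty$ is continuous. If $1-\alpha+2b<1$, choose $t_+$ with $\P(\|Z\|_\infty\le t_+)=1-\alpha+2b$. By \eqref{eq:boot} for $H=[-t_+,t_+]^d$, we have $\tilde c_{1-\alpha}\le t_+$ with probability at least $1-Cn^{-2}$. Theorem \ref{thm:main} then gives
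\[
\P(\|S_{n,W}\|_\infty\le\tilde c_{1-\alpha})\le1-\alpha+3b+Cn^{-2}.
\]
This inequality is trivial if $1-\alpha+2b\ge1$. The lower bound follows in the same way from the $(1-\alpha-2b)$-quantile of $\|Z\|_\infty$.
\end{proof}

\section{Proofs for Sections \ref{sec:norm} and \ref{sec:trim}}

\begin{proof}[Proof of Theorems \ref{thm:norm} and \ref{thm:trim}]
After the standardization in Appendix \ref{app:red}, we have $Z'=Z$. The proofs of Theorems \ref{thm:main} and \ref{thm:boot} use $S_{n,W}$ and $\tilde Z$ only through Lemma \ref{lem:red}(b). That statement also covers $S_{n,W,S}$, $S_{n,T}$ and $\tilde Z'$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Chernozhukov et al.(2013)]{CCK13}
Chernozhukov, V., D. Chetverikov and K. Kato (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.

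\bibitem[Chernozhukov et al.(2017)]{CCK17}
Chernozhukov, V., D. Chetverikov and K. Kato (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.

\bibitem[Chernozhukov et al.(2022)]{CCKK22}
Chernozhukov, V., D. Chetverikov, K. Kato and Y. Koike (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} 50, 2562--2586.

\bibitem[Chernozhukov et al.(2026)]{CCKK26}
Chernozhukov, V., D. Chetverikov, K. Kato and Y. Koike (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

\bibitem[Fang et al.(2023)]{FKLZ23}
Fang, X., Y. Koike, S.-H. Liu and Y.-K. Zhao (2023). High-dimensional central limit theorems by Stein's method in the degenerate case. arXiv:2305.17365.

\bibitem[Freedman(1975)]{F75}
Freedman, D. A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3, 100--118.

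\bibitem[Gao and Zhang(2026)]{GZ26}
Gao, Z. and W. Zhang (2026). Cubic-root Gaussian approximation under unrestricted covariance. arXiv:2608.30221.

\bibitem[Kock(2026)]{K26}
Kock, A. B. (2026). Work on the dimension barrier for Gaussian approximation, Theorems 3.1 and 4.1, as reported in Su and Zhao (2026, Section 1.1).

\bibitem[Kock and Preinerstorfer(2024)]{KP24}
Kock, A. B. and D. Preinerstorfer (2024). A remark on moment-dependent phase transitions in high-dimensional Gaussian approximations. arXiv:2310.12863.

\bibitem[Kock and Preinerstorfer(2025)]{KP25}
Kock, A. B. and D. Preinerstorfer (2025). High-dimensional Gaussian and bootstrap approximations for robust means. arXiv:2504.08435, version of June 2026.

\bibitem[Liu and Lopes(2024)]{LL24}
Liu, M. and M. E. Lopes (2024). Robust max statistics for high-dimensional inference. arXiv:2409.16683.

\bibitem[Lopes and Masini(2026)]{LM26}
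Lopes, M. E. and R. Masini (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

\bibitem[Lou and Wu(2017)]{LW17}
Lou, Z. and W. B. Wu (2017). Simultaneous inference for high dimensional mean vectors. arXiv:1704.04806.

\bibitem[Lugosi and Mendelson(2021)]{LuM21}
Lugosi, G. and S. Mendelson (2021). Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.} 49, 393--410.

\bibitem[Nazarov(2003)]{N03}
Nazarov, F. (2003). On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1807, 169--187.

\bibitem[Pr\'ekopa(1973)]{P73}
Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.

\bibitem[Resende(2024)]{R24}
Resende, L. (2024). Robust high-dimensional Gaussian and bootstrap approximations for trimmed sample means. arXiv:2410.22085.

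\bibitem[Su and Zhao(2026)]{SZ26}
Su, Z.-Y. and Y.-K. Zhao (2026). Sharp high-dimensional self-normalized central limit theorems. arXiv:2611.31060.

\bibitem[Zhang and Wu(2017)]{ZW17}
Zhang, D. and W. B. Wu (2017). Gaussian approximation for high dimensional time series. \emph{Ann. Statist.} 45, 1895--1919.

\end{thebibliography}
\end{document}
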